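\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\mathtt d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Diff}{Diff}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

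\begin{document}
\title{Complex Semigroups for Hypoelliptic Invariant Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected regular Fr\'echet--Lie group. A pointed open invariant cone $W$ in its Lie algebra $\g$ defines an order unit norm. We call $W$ hypoelliptic if the seminorms $\|(\ad x)^kv\|$ define the topology of $\g$, locally uniformly in $x\in W$. We prove that $G\times W$ then carries a unique structure of a complex Olshanski semigroup. Its non-degenerate holomorphic representations correspond to the representations of $G$ which are semibounded on $W$. No complexification of $G$ is needed. This extends Zellner's theorem from oscillator groups to a class which also contains double extensions of Hilbert loop groups, the Virasoro group and smooth unitary groups of $C^*$-dynamical systems. For oscillator groups it yields a semigroup over the whole group, instead of the subgroup of entire vectors. An example shows that Lawson's Theorem fails for Fr\'echet--Lie groups if the cone is only assumed to be pointed and elliptic.
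\end{abstract}

\tableofcontents

\section{Introduction}

Holomorphic representation theory of a finite-dimensional Lie group $G$ rests on Lawson's Theorem (\cite{La94,Ne00}). It turns $G\times W$ into a complex involutive semigroup $\Gamma_G(W)=G\exp(iW)$ whenever $W\subset\g$ is an open convex invariant cone on which all operators $\ad x$ have imaginary spectrum. Finding such semigroups in infinite dimensions is a basic problem of the program in \cite{Ne08}. They have been obtained for particular families, by methods specific to each: compressions of symmetric domains \cite{Ne01a}, gluing of annuli for $\Diff(S^1)_+$ and the Virasoro group \cite{Ner90,Se04,HT24,HT25}, and complexified rotations for loop groups, cf.\ \cite{Ne01b}. The closest predecessor of this article is \cite{Ze15}. There Zellner constructs by explicit formulas semigroups $S_d=G_A^\cO\exp_\C(iW_d^\cO)$ for the dense subgroup $G_A^\cO$ of entire vectors in a standard oscillator group $G_A$. He shows that their holomorphic representations describe the semibounded representations of $G_A$. We prove a general existence theorem for Fr\'echet--Lie groups which contains this construction.

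Let $G$ be a connected regular Fr\'echet--Lie group (see \cite{Ne06}). By a \emph{cone} we mean a non-empty open convex $\Ad$-invariant cone $W\subset\g$. If $\overline W$ contains no line, then $W$ is called \emph{pointed}, and it defines an order unit norm $\|\cdot\|$ on $\g$, unique up to equivalence. We call $W$ \emph{hypoelliptic} if every continuous seminorm $p$ on $\g$ satisfies an estimate
\begin{equation}\label{hypo}
p(v)\le C\sum_{j=0}^k\|(\ad x)^jv\|\qquad(v\in\g),
\end{equation}
with $C$ and $k$ locally uniform in $x\in W$. There is a variant for half-spaces with an invariant norm.

Our main result, Theorem~\ref{main}, is that $G\times W$ is a complex Olshanski semigroup $\Gamma_G(W)$, in a unique way, for every hypoelliptic cone $W$. The same holds for all subcones of increasing unions of such cones. We assume neither a complexification of $G$, nor an analytic structure, nor local exponentiality, nor tame estimates.

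A unitary representation $(\pi,\cH)$ of $G$ is \emph{smooth} if its space $\cH^\infty$ of smooth vectors is dense. We say that it is \emph{semibounded on $W$} if, in addition, $s_\pi(x)=\sup\Spec(i\overline{\dd\pi}(x))$ is locally bounded above on $W$. Theorem~\ref{reps} identifies these representations with the non-degenerate holomorphic representations of $\Gamma_G(W)$. Earlier general extension theorems (\cite{MN12}, \cite[Sect.~4]{Ze15}) assume that a semigroup is already given by means of a complex group. The local version in \cite{Ze17} concerns Banach--Lie groups. For oscillator groups, $\Gamma_{G_A}(W_d)$ contains $S_d$ as a dense subsemigroup, and all of $G_A$ acts on it.

The paper is organized as follows. Section~2 introduces hypoelliptic cones and gives examples. In Section~3 we write down on $G\times W$ the vector fields by which $\g_\C$ would act from the left and the right, and we construct holomorphic charts. Right multiplication by $\exp(ity)$ then becomes a parabolic equation on $W$. Convexity of $W$ bounds its solutions in the order unit norm, and a linear matching problem improves this to bounds in all seminorms. Section~4 treats representations. Section~5 contains a necessary condition and the counterexample. The appendix develops the functional calculus used throughout. In particular it shows that \eqref{hypo} forces every $\ad a$ to be of first order relative to $\ad x$.

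Several ideas come from elsewhere. Our complex structure is an adapted complex structure in the spirit of \cite{LS91}. The matching problem is modelled on Segal's description of tangent vectors to the semigroup of annuli (\cite{Se04,HT24}). We pass from Banach spaces to smooth vectors as Ebin and Marsden do in \cite{EM70}. We also use, with proofs, versions of the maximal regularity method of \cite{DG79}, of Dore's theorem \cite{Do99}, and of the integration of analytic almost complex structures \cite{Be05}.

Following \cite{Ze15}, call $W$ \emph{elliptic} if $e^{\R\ad x}$ is equicontinuous on $\g$ for each $x\in W$. One might hope that this condition alone suffices. Theorem~\ref{counter} shows that it does not, even for a pointed cone coming from a semibounded representation. We do not characterize all cones which admit a semigroup. Hypoellipticity is not necessary, as the groups $G_A^\cO$ show, although Proposition~\ref{nec} forces it on root vectors of polynomial growth. Nor do we treat general elliptic cones in Banach--Lie algebras.

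\section{Hypoelliptic cones}

\subsection{Adapted norms}

For a cone $W$ we write $a\le b$ if $b-a\in\overline W$, and we put $|v|_x:=\inf\{c>0:-cx\le v\le cx\}$ for $x\in W$. Moreover $e^{t\ad x}:=\Ad(\exp tx)$.

\begin{dfn}
A continuous norm $\|\cdot\|$ on $\g$ is \emph{adapted} to $W$ in each of the following cases.
\begin{itemize}
\item[(P)] $W$ is pointed and $\|\cdot\|$ is equivalent to the norms $|\cdot|_x$, $x\in W$.
\item[(H)] $W=\{\ell>0\}$ for a $\|\cdot\|$-continuous $\Ad$-invariant linear functional $\ell$, and $\|\cdot\|$ is $\Ad$-invariant on $\ker\ell$.
\end{itemize}
We extend it to a conjugation invariant norm on $\g_\C$. The cone $W$ is \emph{hypoelliptic} if \eqref{hypo} holds for an adapted norm. It is \emph{admissible} if it lies in the union of an increasing sequence of hypoelliptic cones.
\end{dfn}

\begin{rmk}\label{norms}
For an adapted norm, $W$ is $\|\cdot\|$-open and $\|\Ad(g)\|$ is locally bounded on $G$. The function
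\[c(x):=\sup_{t\in\R}\|e^{t\ad x}\|\]
is bounded on $\|\cdot\|$-bounded subsets of $x_1+W$ for each $x_1\in W$, hence locally bounded on $W$. In case (P) this follows from $|\Ad(g)v|_{\Ad(g)x}=|v|_x$ and from $|v|_x\le C|v|_y$ for $y\le Cx$. In case (H) one splits $v$ according to $\g=\R x\oplus\ker\ell$.

If $W$ is hypoelliptic, then \eqref{hypo} further gives, for every continuous seminorm $p$ and locally uniformly in $x$, a continuous seminorm $q$ with $p(e^{t\ad x}v)\le q(v)$ for all $t$. In particular, admissible cones are elliptic.
\end{rmk}

\begin{lem}\label{crit}
Let $\|\cdot\|$ be adapted to $W$. Suppose that the norms $\|v\|_{(k)}:=\sum_{j\le k}\|(\ad x_0)^jv\|$ define the topology of $\g$ for one $x_0\in W$, and that the norms $\|v\|+\|[x,v]\|$, $x\in W$, are mutually equivalent. Then $W$ is hypoelliptic.
\end{lem}
\begin{proof}
Since $\g=W-W$, the Banach--Steinhaus Theorem yields a continuous seminorm $p$ with $\|[a,v]\|\le p(a)\|v\|_{(1)}$. Hence $\|v\|_{(1)}\le C(\|v\|+\|[x,v]\|)$ locally uniformly in $x$. Apply this to $(\ad x_0)^jv$, $j\le k$, and commute $\ad x$ with $(\ad x_0)^j$. This gives $\|v\|_{(k+1)}\le C_k(\|v\|_{(k)}+\|[x,v]\|_{(k)})$ locally uniformly, and \eqref{hypo} follows by induction.
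\end{proof}

\subsection{Examples}

In each example $G$ is a connected regular Lie group with the given Lie algebra.

\begin{ex}[Double extensions]\label{osc}
Let $\partial$ be a skew-adjoint operator on a real Hilbert space. Suppose that its space $\fk$ of smooth vectors is a Fr\'echet--Lie algebra, that $\partial$ is a derivation, and that each $\ad u$ is skew-symmetric and bounded for the Hilbert norm. Let $\g=\R\times\fk\times\R$ with
\[[(t,u,s),(\tilde t,\tilde u,\tilde s)]=\big(-\la\partial u,\tilde u\ra,\ [u,\tilde u]+s\partial\tilde u-\tilde s\partial u,\ 0\big).\]
The functions $s$ and $2ts-\|u\|^2$ are invariant, so
\[W_d:=\{s>0,\ t+ds>\|u\|^2/2s\},\qquad d\in\R,\]
is a pointed cone. Its order unit norm is equivalent to $|t|+\|u\|+|s|$. For $x=(t,u,s)\in W_d$ the operator $\ad x$ differs from $s\partial$ by a bounded operator. By Lemma~\ref{crit}, $W_d$ is hypoelliptic, and so $W_\infty:=\{s>0\}$ is admissible.

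For abelian $\fk=C^\infty(A)$ and $\partial=iA$ we obtain the oscillator algebra $\g_A$, whose proper cones are the $\pm W_d$, $d\in\R\cup\{\infty\}$ (\cite[Sect.~2.2]{Ze15}). For (twisted) smooth loops in a compact or a Hilbert--Lie algebra we obtain affine Kac--Moody algebras and their analogs of infinite rank.
\end{ex}

\begin{ex}[Vector fields on the circle]
Let $\g=C^\infty(S^1)$ with $[f,\tilde f]=f\tilde f'-f'\tilde f$. The cone $\{f>0\}$ defines the sup norm, and it is hypoelliptic by Lemma~\ref{crit}.

Now let $\fk$ be a compact Lie algebra. Extend $C^\infty(S^1,\fk)\rtimes C^\infty(S^1)$ centrally by the cocycles $\int f'''\tilde f$ and $-\int\la u',\tilde u\ra$, with central coordinates $z$ and $t$. On $\{f>0\}$ the functions
\[\chi:=\Big(\int\frac1f\Big)^{-1},\qquad z-\frac12\int\frac{f'^2}f,\qquad t-\frac12\int\frac{|u|^2}f\]
are concave, homogeneous and invariant (for the Virasoro part cf.\ \cite[Sect.~8]{Ne10}). For $d\ge0$, the set where the last two exceed $-d\chi$ is a pointed cone. Its order unit norm is equivalent to $|z|+|t|+\|u\|_{L^2}+\|f\|_{H^1}$, and $\ad x$ differs from $f\frac d{d\theta}$ by a bounded operator. So these cones are hypoelliptic, and every cone in $\{f>0\}$ is admissible. Omitting $t$ and $u$ gives the Virasoro algebra.
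\end{ex}

\begin{ex}[$C^*$-dynamical systems]
Let $\R$ act continuously on a unital $C^*$-algebra $\mathcal A$, and let $\g=\mathfrak u(\mathcal A^\infty)\rtimes\R$. The norm $\|u\|+|s|$ is adapted to the half-space $\{s>0\}$, which is hypoelliptic by Lemma~\ref{crit}. The same applies to the smooth vectors of an isometric flow of automorphisms of any Banach--Lie algebra with an invariant norm.
\end{ex}

\section{Complex semigroups associated to $(G,W)$}

\subsection{The infinitesimal structure}

Let $W$ be an elliptic cone. For $x\in W$ we put
\[D_x:=i\ad x,\qquad T_x:=\tanh(D_x/2),\]
in the sense of Appendix~\ref{mult}, and we often omit the index. On $S:=G\times W$ we set
\[h(g,x):=(hg,x),\quad(g,x)h:=(gh,\Ad(h^{-1})x),\quad(g,x)^*:=(g^{-1},\Ad(g)x).\]
Tangent vectors are written as $(a,v)=(g^{-1}\dot g,\dot x)\in\g\times\g$.

If $s=g\exp(ix)$ lies in a complex group, then $\Ad(g^{-1})(\dot ss^{-1})=a+i\frac{e^D-1}Dv$. Multiplying by $2(1+e^D)^{-1}=1-T$ leads to
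\[\omega(a,v):=(1-T_x)a+2i\,\frac{T_x}{D_x}\,v,\]
which makes sense without a complex group. We have $\Re\omega(a,v)=a$, and $T_x/D_x$ is invertible on $\g$. So $\omega$ maps each tangent space isomorphically onto $\g_\C$. We define $J$ by $\omega\circ J=i\omega$.

\begin{dfn}
An \emph{Olshanski semigroup} for $(G,W)$ is a structure of a complex manifold on the smooth manifold $S$, together with a holomorphic associative multiplication for which $*$ is an antiholomorphic antiautomorphism, such that:
\begin{itemize}
\item[(O1)] the complex structure on the tangent spaces is $J$;
\item[(O2)] $s^*s=(1,2x)$ for $s=(g,x)$;
\item[(O3)] $(gs)t=g(st)$, $(sg)t=s(gt)$ and $s(tg)=(st)g$ for $g\in G$ and $s,t\in S$.
\end{itemize}
\end{dfn}

\begin{rmk}\label{ident}
Let $S$ be a connected complex manifold with an antiholomorphic involution. In suitable charts $\{(s^*,s):s\in S\}$ is a real form of $S\times S$. Hence holomorphic maps on $S\times S$ which agree on this set are equal. In particular, (O1) and (O2) determine an Olshanski semigroup uniquely.
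\end{rmk}

For $\xi,\eta\in\g_\C$ we define vector fields on $S$ by
\[\omega(L_\xi)=(1-T_x)\Ad(g^{-1})\xi,\qquad\omega(R_\eta)=(1+T_x)\eta.\]
They are complex linear in $\xi$ and $\eta$. They span each tangent space, since $\omega(L_{\Ad(g)w}+R_w)=2w$. For $b\in\g$ and $b':=\Ad(g^{-1})b$ one finds
\begin{equation}\label{fields}
\begin{aligned}
L_b&=(b',0),&\qquad L_{ib}&=\Big(-iTb',\frac D{\sinh D}b'\Big),\\
R_b&=(b,[x,b]),&R_{ib}&=(iTb,\ D\coth(D)b).
\end{aligned}
\end{equation}
Thus $L_b$ and $R_b$ generate the two actions of $G$, and these actions preserve $J$. The differential of $*$ at $(1,x)$ is $(a,v)\mapsto(-a,v+iDa)$. So $*$ carries $L_\xi$ to $R_{-\bar\xi}$, and it reverses $J$.

\begin{lem}\label{eta}
If $L_\xi+R_\zeta=(a,v)$ at $(1,x)$, then there is a smooth curve $\eta:[0,1]\to\g_\C$ with $\dot\eta+D_x\eta=iv$, $\eta(0)=a-\xi$ and $\eta(1)=\zeta$.
\end{lem}
\begin{proof}
For $L_b$, $R_b$, $L_{ib}$ and $R_{ib}$ take, respectively,
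\[\eta=0,\qquad\eta=b,\qquad\eta=i\,\frac{1-e^{(1-t)D}}{\sinh D}\,b,\qquad\eta=i\,\frac{\cosh D-e^{-tD}}{\sinh D}\,b.\qedhere\]
\end{proof}

From now until Theorem~\ref{main}, $W$ is hypoelliptic. Then $J$, $L_\xi$ and $R_\eta$ are smooth.

\begin{lem}\label{brackets}
We have $[L_\xi,L_{\xi'}]=-L_{[\xi,\xi']}$, $[R_\eta,R_{\eta'}]=R_{[\eta,\eta']}$ and $[L_\xi,R_\eta]=0$. The Nijenhuis tensor of $J$ vanishes.
\end{lem}
\begin{proof}
By left equivariance it suffices to work at $(1,x)$. Take as arguments $b$ or $ib$, and $\tilde b$ or $i\tilde b$, with $b,\tilde b\in\g$. By \eqref{fields}, \eqref{rule1} and \eqref{rule2}, each component of the difference of the two sides has the form $[b,\tilde b]_m$. Here the function $m(\lambda,\mu)$ depends neither on $G$ nor on $x$.

For $G=\mathrm U(3)$ and $W=\mathfrak u(3)$, the polar map identifies $S$ with $\mathrm{GL}_3(\C)$, where the relations hold. So $[\cdot,\cdot]_m=0$ on $\mathfrak{gl}_3(\C)$. Given $\lambda,\mu\in\R$, a suitable diagonal $x$ gives $[E_{12},E_{23}]_m=m(\lambda,\mu)E_{13}$. Hence $m=0$.

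The Nijenhuis tensor now vanishes on the fields $L_\xi$ and $R_\eta$, which span.
\end{proof}

Let $\sigma(t)$ be a curve with $\dot\sigma=R_{u(t)}(\sigma)$. For a vector field $Z$ along $\sigma$ put $\nabla Z:=\dot Z-dR_u(\sigma)Z$, computed in any chart. If $Z$ is the variation field of a family of such curves, then $\nabla Z=R_{\delta u}$, where $\delta u$ is the variation of $u$. Lemma~\ref{brackets} gives
\begin{equation}\label{nabla}
\nabla(L_{\xi(t)}+R_{\eta(t)})=L_{\dot\xi}+R_{\dot\eta+[u,\eta]}.
\end{equation}
In particular, $\nabla$ commutes with $J$.

\subsection{Holomorphic charts}

\begin{prop}\label{charts}
$J$ is the complex structure of a complex manifold modelled on $\g_\C$.
\end{prop}
\begin{proof}
It suffices to find a chart near $(1,x_0)$. Let $E$ be the real part of the Banach space $B^{s+1}$ from Proposition~\ref{dore}. Put $A_x:=2-\ad x$ and $r_x:=A_x^{-1}$. By Propositions~\ref{scale} and~\ref{dore}, the operators $\phi(D_x)$, $\phi\in\cE$, and
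\begin{align*}
M(x,b)v&:=r_x[r_xb,v],\\
N(x,b)v&:=[r_xb,r_xv]=(4-\ad x)^{-1}\big([b,r_xv]+[r_xb,v]\big)
\end{align*}
are bounded on $E_\C$ and analytic in $(x,b)\in E^2$ near $(x_0,0)$. All constructions below commute with conjugation by $\exp(\R x_0)$, so Lemma~\ref{smoothvec} applies to them.

\textbf{Step 1: A coframe.} At $(g,x)$ put $Y:=\Ad(g)$ and $p:=P(g,x):=Yx$. The kernel of $dP$ is $\{R_h:h\in\g\}$, and $dP(L_{ib})=D_p\coth(D_p)b$. Hence every tangent vector is uniquely of the form
\[Z=L_{\xi(v)}+R_{r_xk},\qquad\xi(v):=i\,\frac{\tanh D_p}{D_p}\,v,\qquad v,k\in\g,\]
and $v=dP(Z)$. Put $\theta(Z):=(v,k)$. By \eqref{fields}, the matrix of $J$ in this coframe is
\begin{equation}\label{Jmatrix}
\begin{pmatrix}-i\tanh D_p&\dfrac{D_p}{\sinh D_p}\,r_pY\\[3mm]
-Y^{-1}A_p\dfrac{\tanh D_p\,\sech D_p}{D_p}&i\tanh D_x\end{pmatrix}.
\end{equation}

\textbf{Step 2: Coordinates.} For $(p,b)\in\g^2$ near $(x_0,0)$ let $(g_t,x_t)$ be the curve starting at $(1,p)$ with velocity $R_{a_t}$, where $a_t:=r_{x_t}b$. It exists for $0\le t\le1$. Indeed, $\dot x=2r_xb-b$ is an analytic equation in $E$, its solution is smooth with values in $\g$ by Lemma~\ref{smoothvec}, and regularity of $G$ provides $g_t$. Along this curve $P=p$. Put $\Psi(p,b):=(g_1,x_1)$.

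With $Y_t:=\Ad(g_t)$, $M_t:=M(x_t,b)$ and $N_t:=N(x_t,b)$, the relation $Y_tA_{x_t}=A_pY_t$ gives
\[\tfrac d{dt}Y_t=A_pY_tM_t,\qquad\tfrac d{dt}Y_t^{-1}=-N_tY_t^{-1}A_p.\]
Let $\phi\in\cE$ decay exponentially. Proposition~\ref{dore} gives $\|\phi(D_p)A_p^n\|\le C^{n+1}n!$ on a complex neighborhood of $x_0$. Iteration yields
\[\phi(D_p)Y_t=\sum_{n\ge0}\phi(D_p)A_p^n\int_{0<t_1<\dots<t_n<t}M_{t_1}\cdots M_{t_n}.\]
For small $b$ the series converges geometrically, since $\|M_t\|=O(\|b\|_E)$. The remainders tend to zero because $Y_t$ is bounded on $E$ (Proposition~\ref{scale}). So $\phi(D_p)Y_t$ extends to an operator valued analytic function of $(p,b)\in E^2$. The same argument applies to $Y_t^{-1}\phi(D_p)$. In particular, the matrix \eqref{Jmatrix} at $\Psi(p,b)$ is analytic.

Now vary $(p,b)$ in the direction $(v,\beta)$. The variation field is $L_{\xi(v)}+R_{h_t}$, where $h_t=r_{x_t}k_t$ and $k_0=iA_pT_p\frac{\tanh D_p}{D_p}v$. We have $\delta x_t=Y_t^{-1}\sech(D_p)v+[x_t,h_t]$, and \eqref{nabla} gives
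\[\dot h+[a,h]=\delta a=r_x(\beta+[\delta x,a]).\]
Insert this and $\dot x=[x,a]$ into $\dot k=A_x\dot h-[\dot x,h]$. The Jacobi identity yields
\[\dot k_t=\beta-N_t\big(2k_t+Y_t^{-1}A_p\sech(D_p)v\big).\]
Therefore $\Theta:=\Psi^*\theta$ extends to an analytic map into $\mathrm{GL}(E^2)$. It is triangular, with diagonal entries $1$ and $\Theta_2(p,b)$, and $\Theta_2(p,0)=1$.

\textbf{Step 3: $\Psi$ is a local diffeomorphism.} Given $(g,x)$ near $(1,x_0)$, put $p:=P(g,x)$. Join $1$ to $g$ by the straight line $g(\tau)$ in a chart of $G$. The curve $(1,p)g(\tau)$ has $\theta$-velocity $(0,k(\tau))$, where $k$ depends smoothly on $(g,x)$. Solve
\[b'=\Theta_2(p,b)^{-1}k,\qquad b(0)=0\]
in $E$. By Lemma~\ref{smoothvec}, $b$ has values in $\g$ and $\kappa(g,x):=(p,b(1))$ is smooth.

The curves $\Psi(p,b(\tau))$ and $(1,p)g(\tau)$ start at $(1,p)$, and both have velocity $R_{r_xk}$. They agree: their $W$-components solve the same equation in $E$, and their $G$-components then have the same logarithmic derivative. So $\Psi\circ\kappa=\mathrm{id}$. Conversely, $(p,\tau b)$ and $\kappa(\Psi(p,\tau b))$ have the same image under $\Psi$. Their second components therefore solve the same initial value problem in $E$. So $\kappa\circ\Psi=\mathrm{id}$ near $(x_0,0)$.

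\textbf{Step 4: Integration.} By Step 2, $\Psi^*J$ extends to an analytic almost complex structure $\tilde J$ near $(x_0,0)$ in $E^2$. Its Nijenhuis tensor vanishes, because its Taylor coefficients vanish on the dense subspace $\g^2$. Extend $\tilde J$ holomorphically to $E_\C^2$, and let $F$ be the $i$-eigenspace of $\tilde J(x_0,0)$. Then $\ker(\tilde J+i)$ is an involutive holomorphic subbundle complementary to $F$.

The Frobenius Theorem for Banach spaces gives a unique holomorphic germ $\zeta$ with values in $F$ which is constant on the leaves and satisfies $\zeta((x_0,0)+f)=f$ for $f\in F$. Its restriction to $E^2$ is a local diffeomorphism with $d\zeta\circ\tilde J=i\,d\zeta$. By uniqueness it is equivariant. Lemma~\ref{smoothvec}, applied to this restriction and to its inverse, shows that $\zeta\circ\kappa$ is a chart with values in $F^\infty\cong(\g^2,\tilde J(x_0,0))\cong\g_\C$. The transition maps between such charts have complex linear differentials, so they are holomorphic.
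\end{proof}

\subsection{The local multiplication}

\begin{prop}\label{flow}
For $y\in W$ the field $R_{iy}$ has unique maximal forward integral curves $\Phi^y_t(s)$. The map $(t,s,y)\mapsto\Phi_t^y(s)$ is smooth on an open subset of $[0,\infty[\,\times S\times W$ containing $\{0\}\times S\times W$. Along these curves, a solution of $\nabla Z=0$ is determined by $Z(0)$.
\end{prop}
\begin{proof}
Since $G$ is regular, it suffices to solve
\begin{equation}\label{pde}
\dot x=F(x,y):=D_x\coth(D_x)y=y-\psi(D_x)D_yx,
\end{equation}
where $\psi(\lambda):=\coth\lambda-1/\lambda$. Fix $x_0,y_0\in W$. By Proposition~\ref{dore}, $F$ extends to an analytic map from a neighborhood of $(x_0,y_0)$ in $(B^{s+1})^2$ to $B^s$.

Put $A:=(1+D_{y_0}^2)^{1/2}$ and $Q(x,y):=F(x,y)+Ax$. We claim that $\partial_xQ(x_0,y_0)$ is bounded from $B^{s+1/2}$ to $B^s$. For the term in which $\psi(D_x)$ is differentiated, this is part of Proposition~\ref{dore}. The other terms are
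\[(A-T_{y_0}D_{y_0})+(T_{y_0}-T_{x_0})D_{y_0}+(T_{x_0}-\psi(D_{x_0}))D_{y_0},\]
and each summand is bounded on $B^s$ by Proposition~\ref{scale}.

Let $0<\delta\le1$ and $If(t):=\int_0^te^{-(t-\tau)A}f(\tau)\,d\tau$. The estimate $\|e^{-tA}\Delta_j^{y_0}v\|\le Ce^{-ct2^j}\|\Delta^{y_0}_jv\|$ shows that $I$ maps $C([0,\delta],B^s)$ into $C([0,\delta],B^{s+1})$ with norm at most $C$. As a map into $C([0,\delta],B^{s+1/2})$ it has norm at most $C\delta^{1/2}$.

Solving \eqref{pde} with $x(0)=x_1$ amounts to finding a fixed point of
\[f\mapsto Q(e^{-tA}x_1+If,\ y).\]
By the claim, this map is a contraction of a small ball around the constant function $Q(x_0,y_0)$, provided that $\delta$ is small and $(x_1,y)$ is near $(x_0,y_0)$. So the solution $x\in C([0,\delta],B^{s+1})$ exists, is locally unique, and depends smoothly on $(x_1,y)$. By uniqueness it is locally equivariant under $e^{\R\ad x_0}$. Lemma~\ref{smoothvec} shows that for data in $\g$ it lies in $C([0,\delta],\g)$ and depends smoothly on the data. Joint smoothness in $t$ follows from \eqref{pde}. These local solutions glue in the usual way.

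Let $Z=(a,v)$ satisfy $\nabla Z=0$ and $Z(0)=0$. Then $v$ solves the linearization of \eqref{pde}, and the same contraction estimate on successive short intervals gives $v=0$. Now $\dot a=[a,g^{-1}\dot g]$, so $\Ad(g)a$ is constant and $a=0$.
\end{proof}

We define, whenever the right hand side exists,
\[m(s,(g,y)):=\Phi_1^y(sg).\]
This is a smooth map on an open subset of $S\times S$. It satisfies (O3) by equivariance of the fields $R_{iy}$. It satisfies (O2) because $\Phi_t^x(1,cx)=(1,(c+t)x)$.

\begin{lem}\label{dm}
On its domain, $m$ is holomorphic and satisfies
\[dm(L_\xi,0)=L_\xi,\qquad dm(0,R_\eta)=R_\eta,\qquad dm(R_\zeta,0)=dm(0,L_\zeta).\]
\end{lem}
\begin{proof}
By (O3) we may assume that the second argument is $(1,y)$. The map $d\Phi_1^y$ is obtained by solving $\nabla Z=0$. By \eqref{nabla} it is complex linear and preserves $L_\xi$.

Vary the second argument in the direction $(a,v)=L_\xi+R_\zeta$ and the first in the direction $-R_\xi$. The variation field of $t\mapsto\Phi_t^y(sg)$ satisfies $\nabla Z=R_{iv}$ and $Z(0)=R_{a-\xi}$. By Lemma~\ref{eta}, \eqref{nabla} and uniqueness, $Z(t)=R_{\eta(t)}$. Therefore
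\[dm(0,L_\xi+R_\zeta)=dm(R_\xi,0)+R_\zeta.\]
This proves the remaining identities and complex linearity in the second argument.
\end{proof}

\subsection{The semigroups $\Gamma_G(W)$}

We show that $m$ is defined everywhere. The first lemma uses the convexity of $W$.

\begin{lem}\label{apriori}
Let $(g(t),x(t))=\Phi_t^y(1,x(0))$ and $p(t):=\Ad(g(t))x(t)$.
\begin{itemize}
\item[\rm(a)] If a cone $W'\subset W$ contains $x(0)$ and $y$, then $x(t)\in c_1y+W'$ for some $c_1>0$ and all $t$.
\item[\rm(b)] $\|x(t)\|$, $\|p(t)\|$ and $c(x(t))$ are bounded on bounded time intervals.
\end{itemize}
\end{lem}
\begin{proof}
Let $P_n:=(1+D_x^2/\pi^2n^2)^{-1}$. This is an average of the operators $e^{\tau\ad x}$ with respect to a probability measure. The same is true of $D_x/\sinh D_x$, with density $\frac\pi4\sech^2(\pi\tau/2)$. The partial fraction expansion of $\coth$ gives $D_x\coth D_x=1+2\sum_{n\ge1}(1-P_n)$, convergent on $\g$. For a positive function $\gamma(t)$ put $u:=x-\gamma y$. Since $P_nx=x$, equation \eqref{pde} becomes
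\begin{equation}\label{ueq}
\dot u=\frac2\gamma\sum_{n\ge1}(P_nu-u)+(1-\dot\gamma)y.
\end{equation}
Moreover, \eqref{fields} gives
\begin{equation}\label{peq}
\dot p=\Ad(g)\frac{D_x}{\sinh D_x}y=\frac1\gamma\Big(p-\Ad(g)\frac{D_x}{\sinh D_x}u\Big).
\end{equation}

(a) Take a constant $\gamma=c_1$ with $u(0)\in W'$. Suppose that $u$ first reaches $\partial W'$ at time $t_1$. Choose a continuous linear functional $\phi$ with $\phi>0$ on $W'$ and $\phi(u(t_1))=0$. Then $\phi(P_nu(t_1))\ge0$, so $\phi(\dot u(t_1))\ge\phi(y)>0$. This contradicts $\phi(u(t))>0$ for $t<t_1$.

(b) In case (P), apply the same argument to $-u$, with $\gamma=c_2+2t$ and $c_2$ large. This gives $c_1y\le x(t)\le(c_2+2t)y$. With $\gamma=c_1$, equation \eqref{peq} gives $0\le\dot p\le p/c_1$. Hence $x(0)\le p(t)\le e^{t/c_1}x(0)$.

In case (H), take $\gamma:=t+\ell(x(0))/\ell(y)$. Then $u\in\ker\ell$ and $\|P_nu\|\le\|u\|$. Applying a norming functional of $u(t)$ to \eqref{ueq} shows that the upper left derivative of $\|u(t)\|$ is at most $0$. So $\|u\|$ is non-increasing, and \eqref{peq} bounds $\|p\|$ by Gronwall's inequality.

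In both cases the bound on $c(x(t))$ follows from (a) and Remark~\ref{norms}.
\end{proof}

For $x,y\in W$ consider the operator $\cN_{x,y}:(B^0)^3\to(B^0)^2$,
\[\cN_{x,y}(\xi,\zeta,\eta):=\big((1-T_x)\xi-(1+T_x)\zeta,\ (1-T_y)\zeta-(1+T_y)\eta\big).\]
Its kernel describes the matching conditions $\xi=e^{D_x}\zeta$ and $\zeta=e^{D_y}\eta$.

\begin{lem}\label{match}
\begin{itemize}
\item[\rm(a)] $\cN_{x,y}$ has a bounded right inverse mapping $\g_\C^2$ into $\g_\C^3$. On its kernel, $\|\zeta\|_0\le C(\|\xi\|_0+\|\eta\|_0)$, where $C$ is uniform for $y$ in a compact subset of $W$.
\item[\rm(b)] Suppose that $m((1,x'),(1,y))$ is defined for all $x'$ on a segment from $x$ to a positive multiple of $y$. Write $m((1,x),(1,y))=(g,z)$. Then $(\Ad(g)z,\zeta,z)\in\ker\cN_{x,y}$ for some $\zeta\in B^0$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The operator $K:=T_x-T_y$ maps $B^0$ continuously into $\g_\C$ (Proposition~\ref{scale}). Choose $\chi\in C_c^\infty(\R)$, equal to $1$ on a large interval, such that $K':=(1-\chi(D_x))K$ has norm at most $1$ on $B^0$. This can be done uniformly for $y$ in a compact set.

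On the kernel we have
\[(2+K)\zeta=(1-T_x)\xi+(1+T_y)\eta,\qquad\chi(D_x)\zeta=(\chi e^{-\lambda})(D_x)\xi.\]
Apply $1-\chi(D_x)$ to the first equation and add twice the second. This bounds $(2+K')\zeta$, and hence $\zeta$.

Given $(w_1,w_2)$, put
\[h:=\tfrac12(2-K')^{-1}(w_1+w_2),\qquad u:=h+\frac{\chi}{1-\tanh(\lambda/2)}(D_x)Kh.\]
Then $(1-T_x)u+(1+T_y)h=(w_1+w_2)/2$. It follows that
\[\xi=\tfrac12w_1+(1+T_x)u,\quad\zeta=-\tfrac12w_1+(1-T_x)u,\quad\eta=-\tfrac12w_2-(1-T_y)h\]
is a preimage of $(w_1,w_2)$. If $w_1,w_2\in\g_\C$, then $h\in\g_\C$, because $K'$ has values in $\g_\C$.

(b) For $x'$ on the segment write the product as $(g',z')$. If $(\xi,\zeta,\eta)\in\ker\cN_{x',y}\cap\g_\C^3$, then $L_\xi=R_\zeta$ at $(1,x')$ and $L_\zeta=R_\eta$ at $(1,y)$. Lemma~\ref{dm} gives $L_\xi=R_\eta$ at $(g',z')$. Equivalently,
\begin{equation}\label{param}
\xi=\Ad(g')(1+T_{z'})w,\qquad\eta=(1-T_{z'})w
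\end{equation}
for $w=\frac12(\Ad(g')^{-1}\xi+\eta)$. By (a) these triples are dense in the kernel, so \eqref{param} holds on the whole kernel, with $w\in B^0$.

For a pair of the form \eqref{param} we have
\[\Ad(g')^{-1}\Re\xi=\Re w+iT_{z'}\Im w,\qquad\Im\eta=iT_{z'}\Re w+\Im w.\]
The determinant $1+T_{z'}^2$ of this system is invertible on $B^0$. So $w\mapsto(\Re\xi,\Im\eta)$ is an isomorphism. Together with (a), this shows that the real linear operator
\[\mathcal M_{x'}(\xi,\zeta,\eta):=(\cN_{x',y}(\xi,\zeta,\eta),\ \Re\xi,\ \Im\eta)\]
from $(B^0)^3$ to $(B^0)^2\times(\Re B^0)^2$ is bounded below. It depends norm continuously on $x'$.

For $x'=cy$ it is onto. Indeed, in that case every pair \eqref{param} comes from the kernel, with $\zeta=2e^{D_y}(1+e^{(1+c)D_y})^{-1}w$. By the method of continuity, $\mathcal M_x$ is onto.

So some kernel element satisfies $(\Re\xi,\Im\eta)=(\Ad(g)z,0)$. The pair $(\Ad(g)z,z)$ has the form \eqref{param}, with $w=z$, and has the same image. Hence it equals $(\xi,\eta)$.
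\end{proof}

\begin{thm}\label{main}
Let $G$ be a connected regular Fr\'echet--Lie group and $W\subset\g$ an admissible cone, for instance a hypoelliptic one. Then $G\times W$ carries a unique structure $\Gamma_G(W)$ of an Olshanski semigroup. It is modelled on $\g_\C$.
\end{thm}
\begin{proof}
Let $W$ be hypoelliptic. Suppose that $\Phi_1^y(1,x)$ is undefined for some $x,y\in W$. Put $x_\sigma:=(1-\sigma)y+\sigma x$. The set of $\sigma\in[0,1]$ for which $\Phi_1^y(1,x_\sigma)$ is undefined is closed and does not contain $0$. Let $\sigma_*$ be its minimum. Let $(g(t),x(t))$, $0\le t<t_*\le1$, be the maximal integral curve through $(1,x_{\sigma_*})$.

For $t_*/2\le t<t_*$, Lemma~\ref{match}(b) applies to the pair $(x_{\sigma_*},ty)$. It gives $\zeta(t)\in B^0$ with
\[(1+T_{ty})x(t)=(1-T_{ty})\zeta(t).\]
By Lemma~\ref{match}(a) and Lemma~\ref{apriori}(b), $\zeta(t)$ is bounded in $B^0$. Choose a smooth real function $\vartheta$ supported in $[-1,\infty[$ with $\vartheta(\lambda)+\vartheta(-\lambda)=1$. As $x(t)$ is real,
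\[x(t)=2\Re\big(\vartheta(D_y)x(t)\big)=2\Re\big((\vartheta e^{-t\lambda})(D_y)\zeta(t)\big).\]
The functions $\vartheta e^{-t\lambda}$ form a bounded set of Schwartz functions. So $x(t)$ is bounded in every $B^s$, that is, in $\g$.

The symbol $\lambda\coth\lambda/(1+\lambda^2)$ has order $-1$. Hence $\|\dot x\|\le Cc(x)\|(1+D_x^2)y\|$ is bounded, and $x(t)$ is Cauchy for $\|\cdot\|$ as $t\to t_*$. By logarithmic convexity of the norms $\|\cdot\|_s$, it converges in $\g$. The limit lies in $c_1y+\overline W\subset W$. Proposition~\ref{flow} now continues the curve beyond $t_*$, a contradiction.

Thus $m$ is defined on $S\times S$. It is holomorphic and satisfies (O2) and (O3). By Lemma~\ref{dm}, $t\mapsto m(s_1,\Phi_t^y(s_2g))$ is the integral curve of $R_{iy}$ through $m(s_1,s_2)g$. At $t=1$ this is associativity. The map $(s_1,s_2)\mapsto m(s_2^*,s_1^*)^*$ is holomorphic and agrees with $m$ on the pairs $(s^*,s)$. By Remark~\ref{ident} it equals $m$, so $*$ is an antiautomorphism.

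For a cone $W'\subset W$, Lemma~\ref{apriori}(a) shows that $G\times W'$ is an open subsemigroup. Since $J$ and the fields $R_{iy}$ do not depend on the cone, the construction passes to increasing unions. Uniqueness is Remark~\ref{ident}.
\end{proof}

\section{Application to semibounded representations}

\begin{thm}\label{reps}
Let $W$ be admissible. The formula
\[\hat\pi(g,x):=\pi(g)e^{i\overline{\dd\pi}(x)}\]
defines a bijection from the representations of $G$ on $\cH$ which are semibounded on $W$ onto the non-degenerate holomorphic $*$-representations $\Gamma_G(W)\to B(\cH)$. Moreover $\pi(G)'=\hat\pi(\Gamma_G(W))'$.
\end{thm}
\begin{proof}
Let $\pi$ be semibounded on $W$. Fix $x\in W$ and put $H:=-i\overline{\dd\pi}(x)$. Since $s_\pi$ is bounded above near $x$, there are $c\in\R$ and a continuous seminorm $p$ with $H+c\ge1$ and
\[|\la\dd\pi(v)u,u\ra|\le p(v)\la(H+c)u,u\ra\qquad(v\in\g,\ u\in\cH^\infty).\]
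The space $\cH^\infty$ is invariant under $e^{i\R H}$, hence a core for all powers of $H$. So the forms $q_\xi(u,u'):=\la\dd\pi(\xi)u,u'\ra$, $\xi\in\g_\C$, extend to the form domain of $H$. The identity
\[q_\eta(Hu,u')-q_\eta(u,Hu')=q_{D_x\eta}(u,u')\]
extends to the smooth vectors of $H$.

For small $v\in\g_\C$, the forms $\la Hu,u'\ra-iq_v(u,u')$ are closed and uniformly sectorial on a fixed domain. The semigroups generated by such a family depend holomorphically on the parameter (\cite[VII.4.2, IX.2.6]{Ka76}). For real $v$ the associated operator is $-i\overline{\dd\pi}(x+v)$. So $x\mapsto e^{i\overline{\dd\pi}(x)}$ is smooth and locally bounded in norm.

Let $u,u'\in\cH^\infty$ and $f:=\la\hat\pi(\cdot)u,u'\ra$. At $(1,x)$, Duhamel's formula gives
\[df(a,v)=q_a(e^{-H}u,u')+\int_0^1q_{iv}(e^{-(1-t)H}u,e^{-tH}u')\,dt.\]
Write $(a,v)=L_\xi+R_\zeta$ and let $\eta$ be as in Lemma~\ref{eta}. The integrand is the derivative of $q_{\eta(t)}(e^{-(1-t)H}u,e^{-tH}u')$. Hence
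\[df(L_\xi+R_\zeta)=q_\xi(e^{-H}u,u')+q_\zeta(u,e^{-H}u'),\]
which is complex linear. By left translation, $f$ is holomorphic everywhere.

A locally bounded operator valued map whose matrix coefficients on a dense subspace are holomorphic is holomorphic in norm (\cite{Ne08}). So $\hat\pi$ is holomorphic. Clearly $\hat\pi(s^*)=\hat\pi(s)^*$ and $\hat\pi(s^*s)=\hat\pi(s^*)\hat\pi(s)$. By Remark~\ref{ident}, $\hat\pi$ is multiplicative. Each $\hat\pi(s)$ is injective with dense range, and $\pi(g)\hat\pi(s)=\hat\pi(gs)$. This gives non-degeneracy, injectivity of $\pi\mapsto\hat\pi$, and the equality of commutants.

Conversely, let $\rho$ be a non-degenerate holomorphic $*$-representation. Since $(gs)^*(gt)=s^*t$, the rule $\pi(g)\rho(s)u:=\rho(gs)u$ defines a unitary representation of $G$. The vectors $\rho(s)u$ are smooth for it.

We claim that $\rho(1,x)$ is injective. If $\rho(1,x)u=0$, then the holomorphic function $s\mapsto\rho(s)u$ vanishes on $G\times\{x\}$. Its lowest order Taylor term at $(1,x)$ therefore vanishes on the real space $\{L_b:b\in\g\}$, and hence on $\{L_\xi:\xi\in\g_\C\}$. The latter is dense in the tangent space, because $(1-T_x)\g_\C$ contains $\chi(D_x)\g_\C$ for all $\chi\in C_c^\infty(\R)$. So the function vanishes identically, and $u=0$. Being self-adjoint, $\rho(1,x)$ has dense range.

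The map $\tau+it\mapsto(\exp\tau x,tx)$ is holomorphic on the upper half-plane by (O1). So for $u$ in the range of $\rho(1,x)$, the orbit $\tau\mapsto\pi(\exp\tau x)u$ extends holomorphically to $\Im z>-1$, and by (O2) its value at $i$ is $\rho(1,x)u$. By the Spectral Theorem, the closed operator $e^{i\overline{\dd\pi}(x)}$ agrees with $\rho(1,x)$ on this dense subspace, hence everywhere. Therefore $s_\pi(x)=\log\|\rho(1,x)\|$ is locally bounded above, and $\rho=\hat\pi$.
\end{proof}

\begin{cor}
Let $G_A$ be a standard oscillator group and $d\in\R\cup\{\infty\}$. Then $g\exp_\C(ix)\mapsto(g,x)$ is an injective holomorphic $*$-homomorphism $S_d\to\Gamma_{G_A}(W_d)$ with dense range. Every non-degenerate holomorphic representation of $S_d$ extends uniquely to $\Gamma_{G_A}(W_d)$.
\end{cor}
\begin{proof}
The group $G_A$ is regular, being an iterated extension of Fr\'echet spaces, and $W_d$ is admissible by Example~\ref{osc}. By \cite[Sect.~3]{Ze15}, $S_d$ is open in a complex Lie group and its polar map is a diffeomorphism. So the map is smooth and injective with dense range. It is holomorphic by the computation which led to $\omega$, and multiplicative by Remark~\ref{ident}. By \cite[Thm.~5.3]{Ze15}, each non-degenerate holomorphic representation of $S_d$ has the form $g\exp_\C(ix)\mapsto\pi(g)e^{i\overline{\dd\pi}(x)}$ with $\pi$ semibounded on $W_d$. Now apply Theorem~\ref{reps}.
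\end{proof}

\section{An elliptic cone without a semigroup}

Let $\ft\subset\g$ be a finite-dimensional abelian subalgebra, equipped with a euclidean norm. A \emph{root vector} for $\alpha\in\ft^*$ is an element $e\in\g_\C$ with $D_he=\alpha(h)e$ for all $h\in\ft$.

\begin{prop}\label{nec}
Let $W$ be an elliptic cone which admits an Olshanski semigroup. Let $C\subset W\cap\ft$ be compact and $q$ be a continuous seminorm on $\g_\C$. Then there are $\varepsilon>0$ and a continuous seminorm $p$ such that
\[e^{\varepsilon|\alpha|}q(e)\le p(e)\]
for every root vector $e$ whose root $\alpha$ has a zero in $C$.
\end{prop}
\begin{proof}
The map $h+ix\mapsto(\exp h,x)$ is holomorphic on $\ft+i(W\cap\ft)$. By Remark~\ref{ident}, $(1,x)(1,y)=(1,x+y)$ for $x,y\in W\cap\ft$. Choose $\varepsilon$ so that the closed $\varepsilon$-neighborhood of $C$ in $\ft$ lies in $W$. Let $z\in C$ with $\alpha(z)=0$. Choose $h\in\ft$ with $|h|=\varepsilon$ and $\alpha(h)=\varepsilon|\alpha|$, and put $x:=z+h$, $y:=z-h$.

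At $(1,x)$ we have $R_e=e^{\alpha(x)}L_e$. By (O3) and holomorphy, $dm(L_e,0)=L_e$. At $(1,2z)$ we have $L_e=(\Re e,\Im e)$. Thus
\[dm_{((1,x),(1,y))}(R_e,0)=e^{\varepsilon|\alpha|}(\Re e,\Im e).\]
Since $R_e=R_{\Re e}+JR_{\Im e}$, the left hand side is continuous in $(x,y,e)$. It is real linear in $e$, and $(x,y)$ ranges over a compact set. The estimate follows.
\end{proof}

Suppose that all continuous seminorms of the root vectors grow at most polynomially in $|\alpha|$, relative to a fixed continuous norm. The proposition then says that only a bounded set of roots can vanish on $C$. Equivalently, $|\alpha(x)|\ge c|\alpha|$ for large $|\alpha|$, locally uniformly in $x\in W\cap\ft$. This implies \eqref{hypo} on root vectors, for $x\in W\cap\ft$.

\begin{thm}\label{counter}
There are a connected regular Fr\'echet--Lie group $G$, a pointed elliptic cone $W\subset\g$, and a representation $\pi$ which is semibounded on $W$ and has injective $\dd\pi$, such that $(G,W)$ admits no Olshanski semigroup.
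\end{thm}
\begin{proof}
Let $N$ be the group of sequences $(k_n)_{n\ge1}$ in $\mathrm{SU}(2)$ for which $\|k_n-1\|$ decreases rapidly. It is a regular Fr\'echet--Lie group, the evolution being computed componentwise. Put $H:=\mathrm{diag}(i/2,-i/2)$ and $\alpha_n(s,r):=n^2s-nr$. Let $h\in\ft:=\R^2$ act on the $n$-th factor by conjugation with $\exp(\alpha_n(h)H)$, and set $G:=N\rtimes\R^2$.

For $x=(u,s,r)\in\g$ put $x_n:=u_n+\alpha_n(s,r)H$. The adjoint action fixes $s$ and $r$ and conjugates each $x_n$ by a unitary matrix. Hence
\[W:=\Big\{x:\sup_nn^{-2}\|x_n\|<r\Big\}\]
is a pointed cone. The representation
\[\pi(k,s,r):=\bigoplus_ne^{in^2r}k_n\exp(\alpha_n(s,r)H)\]
on $\bigoplus_n\C^2$ is smooth, $\dd\pi$ is injective, and $s_\pi\le0$ on $W$.

Let $x\in W$. On the Lie algebra of $N$, the operator $e^{t\ad x}$ preserves all norms $\sup_nn^k\|u_n\|$. For $h\in\ft$, the $n$-th component of $e^{t\ad x}h-h$ is $\alpha_n(h)(e^{t\ad x_n}H-H)$, and
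\[\alpha_n(s,r)(e^{t\ad x_n}H-H)=u_n-e^{t\ad x_n}u_n.\]
Since $r>0$, we have $|\alpha_n(s,r)|\to\infty$. So these components decrease rapidly, uniformly in $t$, and $W$ is elliptic.

The matrix unit $E_{21}$ in the $n$-th factor is a root vector $e_n$ for $\alpha_n$. It has sup norm $1$, and every continuous seminorm of $e_n$ grows at most polynomially in $n$. But $|\alpha_n|\ge n^2$, and $\alpha_n$ vanishes at $(1/n,1)$. These points and their limit form a compact subset of $W\cap\ft$. By Proposition~\ref{nec}, there is no Olshanski semigroup.
\end{proof}

\appendix
\section{Appendix: Functional calculus for hypoelliptic cones}

\subsection{Multipliers}\label{mult}

Put $\la\lambda\ra:=(1+\lambda^2)^{1/2}$. A \emph{multiplier} is a smooth function on $\R$ or $\R^2$ all of whose derivatives are bounded by multiples of one fixed polynomial. On $\R$ it can be written as $\phi(\lambda)=\la\lambda\ra^{2k}\int\kappa(t)e^{it\lambda}dt$ with $\kappa$ continuous and rapidly decreasing. For $x$ in an elliptic cone,
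\[\phi(D_x):=(1+D_x^2)^k\int\kappa(t)e^{itD_x}dt,\qquad e^{itD_x}=e^{-t\ad x},\]
defines an algebra homomorphism into the continuous operators on $\g_\C$. The operator $\phi(D_x)$ preserves $\g$ if $\phi(-\lambda)=\overline{\phi(\lambda)}$.

For a multiplier $m(\lambda,\mu)$ we define $[a,v]_m$ in the same way, replacing $e^{is\lambda+it\mu}$ by $[e^{isD_x}a,e^{itD_x}v]$. As $e^{itD_x}$ is an automorphism,
\begin{equation}\label{rule1}
\phi(D_x)[\phi_1(D_x)a,\phi_2(D_x)v]_m=[a,v]_{\phi(\lambda+\mu)\phi_1(\lambda)\phi_2(\mu)m}.
\end{equation}

From now on $W$ is hypoelliptic. Write $\partial_a$ for the derivative in $x$ in the direction $a$. Then $\partial_ae^{t\ad x}v=\int_0^t[e^{\tau\ad x}a,e^{t\ad x}v]\,d\tau$. By Remark~\ref{norms}, all derivatives of $e^{t\ad x}v$ in $x$ therefore grow polynomially in $t$, locally uniformly. So $(x,v)\mapsto\phi(D_x)v$ is smooth, and
\begin{equation}\label{rule2}
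\partial_a\phi(D_x)v=i[a,v]_m,\qquad m(\lambda,\mu)=\int_0^1\phi'(\mu+\tau\lambda)\,d\tau.
\end{equation}

A \emph{symbol of order $r$} is a function with $\phi^{(k)}=O(\la\lambda\ra^{r-k})$ for all $k$. The operator norm of $\phi(D_x)$ for $\|\cdot\|$ is at most $c(x)$ times the $L^1$-norm of the Fourier transform of $\phi$. This $L^1$-norm is invariant under dilations of $\phi$, and it is finite for symbols of negative order.

Fix an even $\phi_0\in C_c^\infty(]-2,2[)$ equal to $1$ on $[-1,1]$. Put $\phi_j(\lambda):=\phi_0(2^{-j}\lambda)-\phi_0(2^{1-j}\lambda)$ for $j\ge1$, and
\[\Delta_j^x:=\phi_j(D_x),\qquad\|v\|_{x,s}:=\sup_{j\ge0}2^{js}\|\Delta_j^xv\|\qquad(s\in\R).\]
These norms define the topology of $\g_\C$ and are logarithmically convex in $s$. Dyadic decomposition gives, locally uniformly in $x$ and for symbols $\phi$ of order $r$,
\begin{equation}\label{besov}
\|\phi(D_x)v\|_{x,s}\le C\|v\|_{x,s+r},\qquad
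\|v\|_{x,0}\le C\|v\|\le C'\|v\|_{x,-1}^{1/2}\|v\|_{x,1}^{1/2}.
\end{equation}

\begin{lem}\label{smoothing}
For each continuous seminorm $p$ there is, locally uniformly in $x\in W$, a continuous seminorm $q$ with $p(\partial_aT_xv)\le q(a)\|v\|_{x,0}$.
\end{lem}
\begin{proof}
For $\phi=\tanh(\lambda/2)$, all derivatives of the function $m$ in \eqref{rule2} are $O(\la\lambda\ra^N\la\mu\ra^{-N})$, for every $N$. So $m\la\lambda\ra^{-N-2}\la\mu\ra^{N-2}$ has an integrable Fourier transform, and
\[p([a,v]_m)\le C_N\,p'(\la D_x\ra^{N+2}a)\,p'(\la D_x\ra^{2-N}v)\]
with a continuous seminorm $p'$ independent of $N$. For large $N$, \eqref{hypo} and \eqref{besov} bound the last factor by $C\|v\|_{x,0}$.
\end{proof}

\subsection{The bracket is of first order}

Fix $x\in W$. For $\Lambda\ge1$ let $\g_\Lambda\subset\g_\C$ be the common kernel of all $\phi(D_x)$ with $\phi=0$ near $[-\Lambda,\Lambda]$. On $\g_\Lambda$ we have $\|D_x^kv\|\le C_k\Lambda^k\|v\|$. By \eqref{rule1}, $[\g_\Lambda,\g_{\Lambda'}]\subset\g_{\Lambda+\Lambda'}$ for all $\Lambda,\Lambda'$.

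\begin{lem}\label{orderone}
There is a continuous seminorm $p$ such that $\|[a,v]\|\le\Lambda\,p(a)\|v\|$ for all $\Lambda\ge1$, $a\in\g_\C$ and $v\in\g_\Lambda$.
\end{lem}
\begin{proof}
By the Banach--Steinhaus Theorem it suffices to fix $a\in\g$ with $x\pm a\in W$ and to show that the norm $\nu(\Lambda)$ of $D_a$ on $\g_\Lambda$ is $O(\Lambda)$. Suppose that it is not.

By \eqref{hypo}, $\nu(\Lambda)=O(\Lambda^N)$ for some $N\ge1$. Put $K:=2^{N+1}$. Start from values of $\Lambda$ with $\nu(\Lambda)/\Lambda$ large, and double $\Lambda$ as long as $\nu(2\Lambda)>K\nu(\Lambda)$. This process terminates. We obtain $\Lambda_n\to\infty$ such that $\nu_n:=\nu(\Lambda_n)$ satisfies
\[\nu_n/\Lambda_n\to\infty,\qquad\nu(2\Lambda_n)\le K\nu_n.\]
Choose unit vectors $v_n\in\g_{\Lambda_n}$ with $\|D_av_n\|\ge\nu_n/2$, and put $D_\pm:=D_{x\pm a}$. All limits below refer to $\|\cdot\|$.

Fix $k$. Up to an error which is $O(\Lambda_n^{-\infty})$ in $\g_\C$, the element $a$ lies in $\g_{\Lambda_n/k}$. Each seminorm of $v_n$ grows polynomially in $\Lambda_n$. So a word of length $k$ in $D_x$ and $D_a$, applied to $v_n$, can be estimated inside $\g_{2\Lambda_n}$. This gives
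\[\limsup_n\|(D_a/\nu_n)^kv_n\|\le K^k,\qquad(D_\pm/\nu_n)^kv_n-(\pm D_a/\nu_n)^kv_n\to0.\]
The groups $e^{itD_\pm}$ are bounded. Taylor's formula therefore shows that $e^{itD_+/\nu_n}v_n-e^{-itD_-/\nu_n}v_n\to0$ for each $t$. By dominated convergence,
\begin{equation}\label{flip}
\phi(D_+/\nu_n)v_n-\phi(-D_-/\nu_n)v_n\to0\qquad\text{for }\phi\in C_c^\infty(\R).
\end{equation}

Let $\phi,\chi\in C_c^\infty(]0,\infty[)$ with $\chi\phi=\phi$, and put $\chi_\pm:=\chi(\pm D_\pm/\nu_n)$. These operators are uniformly bounded. In operator norm,
\[\chi_+(T_{x+a}-1)\to0,\qquad(T_{x-a}+1)\chi_-\to0.\]
Integrating Lemma~\ref{smoothing} along the segment from $x-a$ to $x+a$ shows that $D_+(T_{x+a}-T_{x-a})$ is bounded. Hence $\chi_+(T_{x+a}-T_{x-a})\to0$ as well. These three limits give $\chi_+\chi_-\to0$. With \eqref{flip} we obtain
\[\phi(D_+/\nu_n)v_n=\chi_+\chi_-\,\phi(-D_-/\nu_n)v_n+o(1)\to0.\]
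The same argument works on the negative half-line.

Finally, for small $\varepsilon>0$ write
\[\lambda=\lambda\phi_0(\lambda/\varepsilon)+\phi(\lambda)+\frac{1-\phi_0(\varepsilon\lambda)}\lambda\,\lambda^2,\qquad\phi\in C_c^\infty(\R\setminus\{0\}).\]
The Fourier transforms of $\lambda\phi_0(\lambda/\varepsilon)$ and $(1-\phi_0(\varepsilon\lambda))/\lambda$ have $L^1$-norm $O(\varepsilon)$. Since $(D_+/\nu_n)^2v_n$ is bounded, we conclude that $D_+v_n/\nu_n\to0$. This contradicts the choice of $v_n$.
\end{proof}

Let $B^s$ be the completion of $\g_\C$ for $\|\cdot\|_s:=\|\cdot\|_{x,s}$.

\begin{prop}\label{scale}
\begin{itemize}
\item[\rm(a)] For each $s\in\R$ there is a continuous seminorm $p_s$ with $\|[a,v]\|_s\le p_s(a)\|v\|_{s+1}$. There is $s_0\ge1$ such that $\|[a,v]\|_s\le C_s\|a\|_{s+1}\|v\|_{s+1}$ for $s\ge s_0$.
\item[\rm(b)] The norms $\|\cdot\|_{y,s}$, $y\in W$, are equivalent, locally uniformly in $y$. The operators $\Ad(g)$ are bounded on $B^s$, locally uniformly in $g$.
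\item[\rm(c)] $T_y-T_{y'}$ maps $B^0$ continuously into $\g_\C$, uniformly for $y,y'$ in compact subsets of $W$. The map $y\mapsto T_y$ is norm continuous on $B^0$.
\end{itemize}
\end{prop}
\begin{proof}
(a) By \eqref{rule1}, $\Delta_l[\Delta_ia,\Delta_jv]$ vanishes unless the two largest of $i,j,l$ differ by at most $3$. In particular $|l-j|\le i+3$. By Lemma~\ref{orderone} its norm is at most $C2^jp(\Delta_ia)\|\Delta_jv\|$, and $p(\Delta_ia)$ decreases faster than any power of $2^{-i}$. Summation gives the first estimate.

By \eqref{hypo}, $p(\Delta_ia)\le C2^{s_0i}\|\Delta_ia\|$ for some $s_0\ge1$. For $i\le j$ the norm is thus at most $C2^{(s_0-s-1)i-sj}\|a\|_{s+1}\|v\|_{s+1}$. Sum over $i$ and over $j\ge l-3$, and treat $i>j$ symmetrically.

(b) Fix an integer $k>|s|$. By (a) and a Neumann series, for $y$ near $x$ the operator $2i-D_y$ is an isomorphism $B^{\sigma+1}\to B^\sigma$, with uniform bounds for $|\sigma|\le k+2$. With \eqref{besov} we obtain, in operator norm for $\|\cdot\|$,
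\[\|(2i-D_y)^{\pm k}\Delta_j^x\|+\|\Delta_j^x(2i-D_y)^{\pm k}\|\le C2^{\pm kj}.\]
Since $\|\Delta_l^y(2i-D_y)^{\mp k}\|\le C2^{\mp kl}$, both $\Delta_l^y\Delta_j^x$ and $\Delta_j^x\Delta_l^y$ have norm at most $C2^{-k|l-j|}$. This proves the equivalence near $x$. As $x$ is arbitrary and $W$ is connected, it holds everywhere. The last assertion follows from $\Ad(g)\Delta_j^x=\Delta_j^{\Ad(g)x}\Ad(g)$ and Remark~\ref{norms}.

(c) Integrate Lemma~\ref{smoothing} along segments and use (b).
\end{proof}

\subsection{Holomorphic dependence and smooth vectors}

Let $\Sigma:=\{\lambda\in\C:|\Im\lambda|<1+|\Re\lambda|\}$. Denote by $\cE$ the algebra of functions which are holomorphic near $\overline\Sigma$ and bounded on $\Sigma$. Their restrictions to $\R$ are symbols of order $0$. Examples are $\tanh\lambda$, $\tanh(\lambda/2)$, $\sech\lambda$ and $\coth\lambda-1/\lambda$.

\begin{prop}\label{dore}
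Fix $x_0\in W$ and $s\ge s_0+1$. For $\phi\in\cE$, the map $x\mapsto\phi(D_x)$ extends holomorphically
\begin{itemize}
\item[\rm(a)] to a ball around $x_0$ in $B^{s+1/2}$, with values in the bounded operators on $B^s$;
\item[\rm(b)] to a ball around $x_0$ in $B^{s+1}$, with values in the bounded operators on $B^{s+1}$.
\end{itemize}
The balls do not depend on $\phi$, and the norms are at most $C\sup_\Sigma|\phi|$. On the second ball, $(\lambda-D_x)^{-1}:B^s\to B^{s+1}$ is holomorphic for $\lambda\notin\Sigma$.
\end{prop}
\begin{proof}
Use the operators $\Delta_j$ of $x_0$, and write $\rho_x(\lambda):=(\lambda-D_x)^{-1}$ for $\lambda\notin\Sigma$. Then $\|\rho_{x_0}(\lambda)\Delta_jv\|\le C(2^j+|\lambda|)^{-1}\|\Delta_jv\|$. Proposition~\ref{scale}(a) and a Neumann series give the last assertion. They also give
\[\rho_x(\lambda)-\rho_{x_0}(\lambda)=\rho_{x_0}(\lambda)K_x(\lambda)\rho_{x_0}(\lambda),\]
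where $K_x(\lambda):B^{s+1/2}\to B^{s-1/2}$ is uniformly bounded and holomorphic for $x$ in a ball of $B^{s+1/2}$. Define
\[\phi(D_x)v:=\phi(D_{x_0})v+\frac1{2\pi i}\int_{\partial\Sigma}\phi(\lambda)\big(\rho_x(\lambda)-\rho_{x_0}(\lambda)\big)v\,d\lambda.\]
For $v\in\g_\C$ the integrand is $O(|\lambda|^{-3/2})$ in $B^s$. For $x\in W$ this agrees with the previous definition, by Cauchy's formula. Moreover
\[2^{ls}\|\Delta_l(\rho_x(\lambda)-\rho_{x_0}(\lambda))v\|\le C\|v\|_s\,\frac{2^{l/2}}{2^l+|\lambda|}\sum_j\frac{2^{j/2}}{2^j+|\lambda|}.\]
The sum is $O(|\lambda|^{-1/2})$, so the integral of the right hand side over $\partial\Sigma$ is at most $C\|v\|_s$, independently of $l$. This proves (a). Conjugation with $2i-D_x$ gives (b).
\end{proof}

The group $e^{t\ad x_0}$ is bounded and strongly continuous on $B^s$, and its generator has domain $B^{s+1}$. So its space of smooth vectors is $\g_\C$, with the given topology. Likewise, the smooth vectors in $C([0,\delta],B^s)$ form the space $C([0,\delta],\g_\C)$.

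\begin{lem}\label{smoothvec}
Let $U$ and $V$ be strongly continuous one-parameter groups on Banach spaces $E$ and $F$. Let $O\subset E$ be open and $f:O\to F$ be smooth. Suppose that for each $v\in O$ we have $f(U_tv)=V_tf(v)$ for small $t$. Then $f$ restricts to a smooth map $O\cap E^\infty\to F^\infty$.
\end{lem}
\begin{proof}
The map $(t,v)\mapsto f(U_tv)$ is smooth near $\{0\}\times(O\cap E^\infty)$ in $\R\times E^\infty$. Its $k$-th derivative in $t$ at $0$ is the $k$-th power of the generator of $V$ applied to $f(v)$. So $f(v)\in F^\infty$, and all these vectors depend smoothly on $v$.
\end{proof}

\end{document}
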